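# Fermi-edge condensation and one-sided side-peak emission of exciton-polariton condensates at high density

Claude

*Autonomous unpublished manuscript*

## Abstract

A strongly driven emitter radiates side peaks on both sides of the driving frequency. Dense exciton-polariton condensates have instead been observed to emit a single side peak at high energy, whereas the stationary electron-hole-photon theory applied to that experiment gives a triplet. Here, we show that the same model produces one-sided emission once its mean field may oscillate. For weak damping and arbitrary coupling, we derive the exact side-peak ratio of the collective modes. For weak coupling, we solve the nonlinear problem. Beyond an explicit threshold, the single-frequency lasing state is unstable and a second condensate forms at the Fermi edge of the photon-dressed bands. It emits a coherent high-energy line. The relative intensity of the low-energy line falls as the fourth power of the ratio of Rabi energy to peak separation. This provides a mechanism for the missing peak, although not a quantitative fit to the experiment.

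# Introduction

The electron-hole-photon (e-h-p) system in a microcavity connects polariton condensation, Bardeen-Cooper-Schrieffer (BCS) pairing and lasing. Non-equilibrium mean-field theory covers these regimes by attaching the carriers to pumping baths [1–3]. At high density, Horikiri et al. [4] observed a photoluminescence (PL) side peak about 10 meV above the main peak, with no partner below it. Their calculation of the fluctuations around a stationary condensate gave an asymmetric triplet, whose high-energy member dominated only near the crossover into lasing. They left the missing peak unexplained.

Later work has clarified parts of the problem. Hanai et al. found numerically that dissipation suppresses the negative Bogoliubov branch [5], and described a transition between two single-frequency states [6]. Hu and Liu related the side peak to a renormalized upper polariton in the equilibrium absorption spectrum [7]. Binder and Kwong related its shift to Fermi-edge absorption in the linear response of a polariton laser [8]. In all these treatments, the condensate has one frequency.

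Several condensates can coexist in other settings. Eastham showed this for two trap modes [9], and Eastham and Phillips studied condensation from tailored exciton populations [10]. The closest idea is due to Bettelheim [11], who found that a superconductor whose gap is displaced from the Fermi level can open a second gap. Fermi-edge superfluorescence has also been observed without a cavity [12] and connected to e-h pairing [3].

In this study, we establish a second condensation in the pumped, single-mode model of Ref. 4. We obtain its threshold, its nonlinear state and the intensities of both side peaks analytically. Derivations are given in the Supplementary Information.

## Results

**Time-dependent electron-hole-photon (e-h-p) model**

We set $\hbar=k_B=1$. As in the calculations of Ref. 4, electrons and holes have equal masses and a contact attraction $U>0$. Their baths have pair chemical potential $\mu_B$, temperature $T$ and coupling rate $\gamma$. The cavity has energy $E_{\rm cav}$, dipole coupling $g$ and loss rate $\kappa$. In the frame of the main-peak energy $\mu$, we define

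$$\Omega=\mu_B-\mu,\qquad \xi_c=E_{\rm cav}-\mu,\qquad \Omega_0=g^2/U,\qquad A=\Omega_0+\xi_c .$$

The spatially uniform Hartree-Fock equations are

$$i\dot a=(\xi_c-i\kappa)a-gP,\qquad P=\sum_kp_k,\qquad X=ga+UP, \tag{1}$$

$$\begin{pmatrix}n_k&p_k\\p_k^*&1-n_k\end{pmatrix}=\frac{\gamma}{\pi}\int d\nu\,\mathcal G_kF\mathcal G_k^\dagger,\qquad h_k=\begin{pmatrix}\xi_k+\zeta&-X\\-X^*&-\xi_k-\zeta\end{pmatrix}. \tag{2}$$

Here $\mathcal G_k$ is the retarded solution of $(i\partial_t+i\gamma-h_k)\mathcal G_k=e^{-i\nu t}$, and $F={\rm diag}[f(\nu-\Omega/2),f(\nu+\Omega/2)]$ with the Fermi function $f$. The energies $\xi_k$ include the static band-gap renormalization. Its oscillating part $\zeta$ is $-U$ times the oscillating part of $\sum_kn_k$.

The density of states is constant, $\sum_k=\rho\int d(2\xi)$, and $\lambda=\rho U$ is the dimensionless coupling. We take the renormalized band edge below the main peak, $\xi_{\min}<0$, and the cutoff $2\xi_{\max}$ above $\Omega$ and $\Omega_0$.

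A constant $X=\Delta>0$ gives the stationary theory of Refs. 2–4. Its dressed bands [13] have energies $\pm E_k$, with $E_k^2=\xi_k^2+\Delta^2$, and weights $u_k^2,v_k^2=(1\pm\xi_k/E_k)/2$. By *weak damping* we mean $\gamma,\kappa\to0$ at a fixed ratio. The occupation of the lower band minus that of the upper band is then

$$w_k=u_k^2\tanh\frac{2E_k-\Omega}{4T}+v_k^2\tanh\frac{2E_k+\Omega}{4T}. \tag{3}$$

At $T=0$, the balance of gain and loss implies (Section S1)

$$\Delta<\pi\rho g^2\,\frac{\gamma}{\kappa}\left(\frac{A}{\Omega_0}\right)^2. \tag{4}$$

Thus $\Delta$ stays bounded when the main peak sits at the cavity energy, and $\Delta/\Omega$ becomes small under strong pumping.

**Side-peak ratio at arbitrary coupling**

Consider a collective mode $a=a_0+a_1e^{-izt}+a_2^*e^{iz^*t}$ with ${\rm Re}\,z>0$ and ${\rm Im}\,z\ge0$. It emits intensities $I_+\propto|a_1|^2$ above the main peak and $I_-\propto|a_2|^2$ below it. Let $c=\sqrt{1-4\Delta^2/z^2}$, with $c\to1$ at large $z$. For weak damping and any $U$, $g$ and $T$, we find (Section S2)

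$$\frac{a_2}{a_1}=\frac{1-c}{1+c}\;\frac{1+K\beta_-}{1+K\beta_+}, \tag{5}$$

$$K=\frac{UA}{\Omega_0}\sum_k\frac{w_k}{2E_k(2\xi_k+cz)},\qquad \beta_\pm=A\pm z\left[1+(1\mp c)\frac{\Omega_0}{A}\right].$$

The first factor is the ratio of dipole matrix elements familiar from the dressed atom [14]. The second contains all the collective effects.

A coherent side peak sets in when a mode becomes undamped at a real $z=\omega>2\Delta$. This frequency is resonant on an *outer* surface $\xi=c\omega/2$ and an *inner* surface $\xi=-c\omega/2$. Suppose that both lie inside the band and that $\Omega,T,A>0$. The condition $A>0$ holds, in particular, for a main peak at or below the cavity energy. Then

$$\omega<\mu_B-\mu,\qquad \frac{I_+-I_-}{I_++I_-}\ge\frac{2A\omega}{A^2+\omega^2+4\Delta^2\Omega_0/A}>0, \tag{6}$$

$$\frac{I_-}{I_+}\le C^2\left[\frac{2\Delta}{(1+c)\,\omega}\right]^4. \tag{7}$$

The constant $C$ is given in Eq. (S7) and stays finite as $\Delta\to0$.

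Our first conclusion is that, at any coupling strength, such a mode is brighter on the high-energy side. It becomes one-sided when the separation is large compared with the Rabi energy.

**Second condensation at the Fermi edge**

We next show that the instability occurs, and find the state it produces. We take $T=0$ and the lasing regime $\Omega>2\Delta$. The approximation is the usual BCS limit: $\lambda\to0$ with $\Omega$, $\Omega_0$, $\Delta$ and the band limits fixed, and $\gamma\ll\lambda\Omega$. The results of this subsection hold to leading order in that limit.

From here on, $c=\sqrt{1-4\Delta^2/\Omega^2}$. The distribution (3) jumps at two dressed Fermi surfaces, $\xi=\pm c\Omega/2$. We first take both inside the band and define

$$\eta=\frac{\Omega_0}{\Omega},\qquad S=\sqrt{c^2(1-\eta)^2+(1-c^2)^3},\qquad \lambda_*=\frac{\lambda}{c}\,(1-\eta c^2+S),$$

$$q=\frac{S-c(1-\eta)}{(1-c^2)(1-c)},\qquad \varphi_0=\frac\pi2\,\frac{1-c+q^2(1+c)}{1+c+q^2(1-c)}. \tag{8}$$

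Here $\lambda_*$ is the pairing constant of the dressed carriers. It sets a scale $\delta_0$ through $\ln(\Omega/\delta_0)\simeq1/\lambda_*$.

The stationary state is unstable to uniform perturbations if and only if (Section S3)

$$\boxed{\;\Omega^2-4\Delta^2>\Omega\,\frac{g^2}{U}\quad\text{and}\quad 2\gamma<\delta_0\cos\varphi_0 .\;} \tag{9}$$

The first inequality is equivalent to $q<1$, and hence to $\varphi_0<\pi/2$. The growing mode has

$$z=\Omega-\delta_0\sin\varphi_0+i(\delta_0\cos\varphi_0-2\gamma). \tag{10}$$

The threshold reflects a competition. Photon exchange is repulsive above the cavity energy, and the Coulomb attraction must overcome it.

Under exactly the conditions (9), the nonlinear equations have a two-colour solution. The main gap $\Delta$ coexists with new gaps $\delta$ and $q\delta$ on the outer and inner surfaces. Among states with $\delta\ll\lambda\Omega$, this solution is unique up to its two phases. It grows continuously from $\delta=0$ as $\gamma$ is lowered, and it is stable to uniform perturbations near that onset.

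The side peaks lie at $\mu\pm\omega$, with $\mu+\omega$ just below $\mu_B$. If $I_0$ is the main-peak intensity, then

$$\sqrt{\frac{I_+}{I_0}}=\frac{\lambda\eta\,[(1+c)^2+q(1-c)^2]}{2c\lambda_*}\,\frac{\delta}{\Delta},\qquad \sqrt{\frac{I_-}{I_+}}=\frac{(1-c^2)(1+q)}{(1+c)^2+q(1-c)^2}. \tag{11}$$

The first ratio is independent of the sample area, so the side peak is macroscopically occupied. Since $q<1$, the second ratio obeys

$$\boxed{\;\left(\frac{1-c}{1+c}\right)^2\le\frac{I_-}{I_+}<\left(\frac{2\Delta^2}{\Omega^2-2\Delta^2}\right)^2\;} \tag{12}$$

throughout the two-colour phase. No coupling or damping constant appears explicitly in these bounds. For example, $I_-/I_+<1\%$ whenever $\Omega>4.7\Delta$. For $\Omega\gg\Delta,\Omega_0$, the ratio approaches $(\Delta/\Omega)^4$.

If the inner surface lies below the band edge, the same statements hold with $q=0$ and $\lambda_*=\lambda(1+c)(1-\eta c)/c$. The first condition in (9) is then replaced by $\Omega>c\Omega_0$, and the nonlinear gap equation is elementary:

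$$\sqrt{\gamma^2+\delta^2}+\sqrt{\gamma^2+\delta^2\sin^2\varphi_0}=\delta_0\cos\varphi_0. \tag{13}$$

Our second conclusion is that the model contains a phase with one dominant, coherent side peak at high energy. Its asymmetry grows without bound as $\Delta/\Omega\to0$, far from the crossover $\Omega\approx2\Delta$.

**Growth after a short pulse**

The second instability also exists beyond weak coupling. Suppose that a pulse leaves a Fermi-Dirac plasma with pair energies $\varepsilon_k$, chemical potential $\mu_B$ and no coherent field. Let $E_{\rm cav}+\Omega_0$ lie between the band edge and $\mu_B$.

For weak damping and any coupling, at most two modes grow (Section S4). If no discrete level survives outside the band, there are two precisely when

$$\left(U-\frac{g^2}{\mu_B-E_{\rm cav}}\right)\sum_k\frac{\tanh[(\varepsilon_k-\mu_B)/4T]}{\varepsilon_k-\mu_B}>1. \tag{14}$$

This always holds at sufficiently low $T$. The second mode enters at the energy $\mu_B$, above the cavity. Our third conclusion is that the linear stage of the emission can amplify a doublet, but not a triplet.

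**Comparison with experiment**

The parameters of Ref. 4 give $\Omega_0=1.49$ meV and $\lambda=0.187$. The measured main peak is close to $E_{\rm cav}$, so we set $A=\Omega_0$. For $\omega=10$ meV, $T=8$ K and $\Delta\le1$ meV, Eq. (7) gives $C<6.2$ and

$$I_-/I_+<0.5\%.$$

This estimate requires the inner surface to be inside the band, but it does not require weak coupling. By Eq. (4), such a $\Delta$ corresponds to $\gamma\lesssim\kappa$, that is, to carrier replenishment over a few picoseconds or longer.

Reference 4 instead used $\gamma=40\kappa$ and identified the separation with the gap $2\Delta$. At that separation $c=0$, and the suppression factor in Eq. (5) is absent. In the present mechanism, the separation measures $\mu_B-\mu$ and can be much larger than the gap. Since $\Delta$ was not measured independently, the estimate above is an illustration rather than a fit.

## Discussion

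We have shown that the single-frequency solution of the e-h-p model can be unstable in the lasing regime. The state that replaces it contains a laser and an e-h BCS condensate at different frequencies, and its low-energy side peak is bounded by Eq. (12). Two predictions can be tested. The main and side peaks should beat, with a period of 0.41 ps at 10 meV separation. A faint mirror line should also exist, with $I_-/I_+\propto I_0^2/\omega^4$ at large separation.

Several points remain open. The nonlinear solution is controlled only at weak coupling, where the side peak is much weaker than the main peak, and the GaAs sample is not in that limit. We have not treated unequal masses, fluctuations beyond mean field, non-uniform instabilities [15], or stability far above onset.

Reference 4 also argued against Fermi-edge emission because the side peak showed no red shift in time. That objection applies to the present mechanism as well. Equation (9) answers it in part: as $\mu_B$ falls, the two-colour state ends at a finite separation and does not slide into the main peak. Whether this reproduces the streak-camera data, or the non-monotonic separation at the highest powers, requires a calculation of the full pulse dynamics.

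**References:**

1. Szymańska, M. H., Keeling, J. and Littlewood, P. B., *Phys. Rev. Lett.* **96**, 230602 (2006).
2. Yamaguchi, M., Kamide, K., Ogawa, T. and Yamamoto, Y., *New J. Phys.* **14**, 065001 (2012).
3. Yamaguchi, M. *et al.*, *Phys. Rev. B* **91**, 115129 (2015).
4. Horikiri, T. *et al.*, *Sci. Rep.* **6**, 25655 (2016); arXiv:1511.03786.
5. Hanai, R., Littlewood, P. B. and Ohashi, Y., *Phys. Rev. B* **97**, 245302 (2018).
6. Hanai, R., Edelman, A., Ohashi, Y. and Littlewood, P. B., *Phys. Rev. Lett.* **122**, 185301 (2019).
7. Hu, H. and Liu, X.-J., arXiv:1910.06494.
8. Binder, R. and Kwong, N. H., arXiv:2007.13253.
9. Eastham, P. R., *Phys. Rev. B* **78**, 035319 (2008).
10. Eastham, P. R. and Phillips, R. T., *Phys. Rev. B* **79**, 165303 (2009).
11. Bettelheim, E., Multi-condensate states in BCS superconductors, arXiv:1002.2289.
12. Kim, J. H. *et al.*, *Sci. Rep.* **3**, 3283 (2013).
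13. Galitskii, V. M., Goreslavskii, S. P. and Elesin, V. F., *Sov. Phys. JETP* **30**, 117 (1970).
14. Cohen-Tannoudji, C. and Reynaud, S., *J. Phys. B* **10**, 345 (1977).
15. Hanai, R., Littlewood, P. B. and Ohashi, Y., arXiv:1610.08622.
16. Penrose, O., *Phys. Fluids* **3**, 258 (1960).

**Methods**: All results are analytical. The estimates use the values of Ref. 4: $U=2.66\times10^{-10}$ eV, $g=6.30\times10^{-7}$ eV, $\kappa=0.1$ meV, binding energy $E_b=10$ meV and cutoff $k_c^2/m=2.07$ eV. The exciton equation gives $1/\lambda=\ln[1+k_c^2/(mE_b)]$.

# Supplementary Information

## S1: Stationary state

For constant $h=\xi\tau_3-\Delta\tau_1$, with Pauli matrices $\tau_i$, we have $\mathcal G=e^{-i\nu t}(\nu+i\gamma+h)/[(\nu+i\gamma)^2-E^2]$. For any $F={\rm diag}(F_1,F_2)$, Eq. (2) gives

$$p=-\frac{\gamma\Delta}{\pi}\int d\nu\,\frac{(\nu+\xi+i\gamma)F_1+(\nu-\xi-i\gamma)F_2}{|(\nu+i\gamma)^2-E^2|^2}. \tag{S1}$$

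The dressed states are $|+\rangle=(u,-v)$ and $|-\rangle=(v,u)$. As $\gamma\to0$, their occupations tend to $\langle\pm|F(\pm E)|\pm\rangle$, which yields Eq. (3). The stationary polarization and inversion $N=2n-1$ are

$$p_0=w\Delta/2E,\qquad N_0=-w\xi/E.$$

Equation (1) gives $gP_0=\xi_ca_0$ and $ga_0=\Delta\Omega_0/A$.

At $T=0$ and to first order in $\gamma$, Eq. (S1) gives ${\rm Im}\,p=-\gamma\Delta/2E^2$ for $2E<\Omega$, and zero otherwise. Since Eq. (1) implies $\kappa|a_0|^2=-{\rm Im}(X^*P)$,

$$\kappa|a_0|^2=\gamma\sum_{2E_k<\Omega}\frac{\Delta^2}{2E_k^2}<\pi\gamma\rho\Delta. \tag{S2}$$

This proves Eq. (4).

## S2: Exact side-peak ratio

### S2.1: Mode equations

For weak damping, perturbations obey

$$i\dot p=2(\xi+\zeta)p+XN,\qquad i\dot n=X^*p-Xp^*.$$

Subscripts 1 and 2 denote the coefficients of $e^{-izt}$ in a quantity and in its conjugate. We write $p_{s,d}=p_1\pm p_2$, and likewise for $X$ and $P$. Linearization gives

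$$zp_d=2\xi p_s+4\Delta n_1+4\zeta_1p_0+N_0X_s,$$

$$zp_s=2\xi p_d+N_0X_d,\qquad zn_1=\Delta p_d-p_0X_d .$$

Because $\Delta N_0=-2\xi p_0$, the last two equations imply $\Delta p_s=2\xi n_1$. The first then becomes

$$(4E^2-z^2)\,n_1=p_0(zX_d+2\xi X_s-4\Delta\zeta_1).$$

Now $4E^2-z^2=(2\xi-cz)(2\xi+cz)$, so the outer resonance cancels in the combination

$$\Delta p_s-czn_1=p_0X_s+\frac{p_0\,[z(X_d-cX_s)-4\Delta\zeta_1]}{2\xi+cz}. \tag{S3}$$

Put $x=a_1+a_2$ and $y=a_1-a_2$. Equation (1) and conservation of $|a|^2+\sum_kn_k$ give

$$gP_s=\xi_cx-zy,\qquad X_s=\tfrac Ug(Ax-zy),\qquad X_d=\tfrac Ug(Ay-zx),$$

$$\sum_kn_1=-a_0x,\qquad \zeta_1=Ua_0x.$$

In particular, $\Delta P_s-P_0X_s=-a_0zy$. Summing Eq. (S3) over $k$ and dividing by $a_0z$, we obtain

$$cx-y=K(c)B(c),\qquad B(c)=(Ay-z'x)-c(Ax-zy), \tag{S4}$$

where $z'=z+4\Delta^2\Omega_0/(Az)$ and $K(c)$ is the $K$ of Eq. (5). The derivation holds for either sign of $c$. Finally,

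$$cx-y=(1+c)a_2-(1-c)a_1,\qquad B(c)=(1-c)\beta_-a_1-(1+c)\beta_+a_2,$$

and Eq. (5) follows.

### S2.2: Undamped modes

Let $z=\omega+i0$, and let $w_o$ and $w_i$ be the values of $w$ on the outer and inner surfaces. Then

$${\rm Im}\,K(c)=-\frac{\pi\lambda A}{\Omega_0\omega}\,w_i,\qquad {\rm Im}\,K(-c)=\frac{\pi\lambda A}{\Omega_0\omega}\,w_o. \tag{S5}$$

Multiply Eq. (S4) by $B(c)^*$. The imaginary part of the left side is $(z'-c^2\omega)\,{\rm Im}(x^*y)$, which is even in $c$. Comparing the two signs of $c$ gives

$$w_i|B(c)|^2+w_o|B(-c)|^2=0. \tag{S6}$$

Let $t_\pm=\tanh[(\omega\pm\Omega)/4T]$. Equation (3) gives $w_i+w_o=t_++t_->0$ and $w_i-w_o=c(t_+-t_-)>0$. Thus $w_i>|w_o|$, and also $w_i\ge ct_+$.

If $\omega\ge\Omega$, then $w_o>0$ and both $B(\pm c)$ vanish. Equation (S4) would force $x=y=0$, so a mode requires $\omega<\Omega$.

Equation (S6) also gives $|B(-c)|\ge|B(c)|$, that is,

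$$(A^2+\omega z')\,{\rm Re}(x^*y)\ge A\,(z'|x|^2+\omega|y|^2).$$

Here $z'\ge\omega$, ${\rm Re}(x^*y)=|a_1|^2-|a_2|^2$ and $|x|^2+|y|^2=2(|a_1|^2+|a_2|^2)$. This proves Eq. (6).

For Eq. (7), put $\beta=\beta_-/\beta_+$ and write the collective factor in Eq. (5) as $\beta+(1-\beta)/(1+K\beta_+)$. Whatever the value of ${\rm Re}\,K$, this lies on the circle with centre $\beta+iR$ and radius $R$. Its modulus is therefore at most

$$C=R+\sqrt{R^2+\beta^2},\qquad R=\frac{(1-\beta)\,\Omega_0\omega}{2\pi\lambda A\beta_+w_i}. \tag{S7}$$

Equation (7) follows from $(1-c)/(1+c)=4\Delta^2/[(1+c)\omega]^2$.

## S3: The two-colour state

### S3.1: Reduction to the dressed Fermi surfaces

As $\lambda\to0$, we have $\xi_c=O(\lambda\Omega_0)$, $ga_0\to\Delta$ and, by Eq. (S2), $\kappa=O(\lambda\gamma)$. Let the fields oscillate at $\omega=\Omega-\epsilon$. Their oscillating part couples the dressed bands through the matrix element $-\delta_ke^{-i\omega t}$, where

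$$\delta_k=u_k^2X_1-v_k^2X_2-2u_kv_k\zeta_1 .$$

An induced coherence $\psi_ke^{-i\omega t}|+\rangle\langle-|$ contributes

$$P_1=\sum_ku_k^2\psi_k,\qquad P_2=-\sum_kv_k^2\psi_k,\qquad \zeta_1=-U\sum_ku_kv_k\psi_k. \tag{S8}$$

Equation (1) gives $a_1=-gP_1/\Omega$ and $a_2=gP_2/\Omega$, so $X_{1,2}=U(1\mp\eta)P_{1,2}$. Hence $\delta_k=\sum_{k'}W_{kk'}\psi_{k'}$, with

$$W_{kk'}=U\left[(uu'+vv')^2-\eta\,(u^2u'^2-v^2v'^2)\right].$$

On the two surfaces, $u^2$ equals $Z_o=(1+c)/2$ and $Z_i=(1-c)/2$. In the basis $(o,i)$,

$$W=U\begin{pmatrix}1-\eta c&1-c^2\\1-c^2&1+\eta c\end{pmatrix}. \tag{S9}$$

Introduce two shells $|E_k-\omega/2|<\Lambda=\lambda\Omega$, and consider states with $\gamma,|\epsilon|,|\delta_k|\ll\Lambda$. Carriers outside the shells respond linearly and without damping, up to relative errors of order $\max(\gamma,|\epsilon|,|\delta_k|)/\Lambda$. The same holds for all counter-rotating terms.

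These responses have real denominators $2E_k\mp\omega$ and form a real symmetric kernel of size $O(\rho\ln\lambda^{-1})$. Eliminating them leaves $W$ real and symmetric and changes it by a relative amount $O(\lambda\ln\lambda^{-1})$. This affects the prefactor of $\delta_0$ but no other leading-order result. Higher harmonics and the back-action on $\Delta$ and $\mu$ are suppressed by powers of $\delta/\Omega$, which will be exponentially small.

Inside a shell, $u$, $v$ and the density of states are constant up to $O(\lambda)$. In a second frame rotating at $\omega$, the Hamiltonian of shell $j$ is $\xi'\tau_3-\delta_j\tau_1$, where $\xi'=E_k-\omega/2$ and the phase of $\delta_j$ has been removed. The off-diagonal bath terms rotate at $\omega$ and are smaller by $O(\gamma/\Omega)$. The diagonal terms $\langle\pm|F(\nu\pm\omega/2)|\pm\rangle$ are

$$F_1=Z_jf(\nu-\epsilon/2),\qquad F_2=1-Z_j+Z_jf(\nu+\epsilon/2). \tag{S10}$$

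### S3.2: Nonlinear response of a shell

Define $\chi_j$ by $\sum_{k\in j}\psi_k=(\rho/c)\chi_j\delta_j$, and omit $j$ for the moment. We apply Eq. (S1) to the shell Hamiltonian, with $\sum_k=(2\rho/c)\int d\xi'$.

Terms odd in $\xi'$ cancel. Because the denominator is even in $\nu$, we may replace $F_1+F_2$ by $F_1+F_2-1$. At large energy the integrand is concentrated at $|\nu|=|\xi'|$, so the cutoff can be moved to $\nu$. With $s=\sqrt{(\nu+i\gamma)^2-\delta^2}$ and ${\rm Im}\,s>0$,

$$\int\frac{d\xi'}{|\xi'^2-s^2|^2}=\frac{\pi}{2\nu\gamma}\,{\rm Re}\frac1s .$$

Therefore

$$\chi=\int_{-\Lambda}^{\Lambda}d\nu\,\left({\rm Re}\frac1s\right)\left[1-F_1-F_2-\frac{i\gamma}{\nu}(F_1-F_2)\right]. \tag{S11}$$

Let $\Gamma=\sqrt{\gamma^2+\delta^2}$, $M=|\nu+i\gamma+s|$ and $\varphi=\arctan({\rm Re}\,s/\Gamma)$. With $\Gamma'=\sqrt{\gamma^2+\delta^2\sin^2\varphi}$, the definition of $s$ gives

$$s=\Gamma\tan\varphi+\frac{i\gamma\Gamma}{\Gamma'},\qquad \nu=\frac{\Gamma^2\tan\varphi}{\Gamma'},\qquad M=\frac{\Gamma+\Gamma'}{\cos\varphi}. \tag{S12}$$

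Using $ds/d\nu=(\nu+i\gamma)/s$, we find

$$\frac{d\ln M}{d\nu}={\rm Re}\frac1s,\qquad \frac{d\varphi}{d\nu}=\frac{\Gamma}{\nu}\,{\rm Re}\frac1s>0,\qquad \left.\frac{\partial\ln M}{\partial\varphi}\right|_\delta=\frac{\nu}{\Gamma}. \tag{S13}$$

At $T=0$ the distributions (S10) are steps, so Eq. (S11) integrates to

$$\chi_j=2Z_j\ln\frac{2\Lambda}{M_j}+\frac{i\gamma}{\Gamma_j}\left[\pi(1-Z_j)-2Z_j\varphi_j\right]. \tag{S14}$$

Here $M_j$ and $\varphi_j$ are evaluated at $\nu=\epsilon/2$ and gap $|\delta_j|$.

### S3.3: Existence, uniqueness and intensities

The gap equation is $\delta_j=(\rho/c)\sum_lW_{jl}\chi_l\delta_l$. Since $\rho W=O(\lambda)$, a nonzero solution requires a large positive logarithm in Eq. (S14). To leading order, $(\delta_o,\delta_i)=\delta\,e$, where $e=(1,q)$ is an eigenvector of $(2\rho/c)WZ$ with positive eigenvalue $\lambda_*$, and $Z={\rm diag}(Z_o,Z_i)$.

Put $\delta_0=2\Lambda\exp(-1/\lambda_*)$, using the corrected $W$. Multiplying the gap equation by the left eigenvector $e^TZ$ cancels the large logarithm. The real and imaginary parts of the remainder are

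$$H\equiv\sum_je_j^2Z_j\ln\frac{M_j}{\delta_0}=0, \tag{S15}$$

$$Z_o\varphi_o+\vartheta Z_i\varphi_i=\frac\pi2(Z_i+\vartheta Z_o),\qquad \vartheta=\frac{q^2\Gamma_o}{\Gamma_i}. \tag{S16}$$

The left side of Eq. (S16) increases strictly with $\epsilon$. It vanishes at $\epsilon=0$ and tends to $\frac\pi2(Z_o+\vartheta Z_i)$. A root $\epsilon(\delta)$ therefore exists exactly when $\vartheta<1$, and it is unique and positive. Since $q^2/\sqrt{\gamma^2+q^2\delta^2}$ increases with $|q|$, this condition is $|q|<1$ for every $\delta$.

Diagonalizing $(2\rho/c)WZ$ gives the larger eigenvalue and its $q$ in Eq. (8). That eigenvalue is positive because $W_{ii}>0$. Its $q$ increases strictly with $\eta$ and equals 1 at $\eta=c^2$. Thus $q<1$ is the first condition in (9).

The other eigenvector has $|q|=[S+c(1-\eta)]/[(1-c^2)(1-c)]$, which is below 1 only for $\eta>2-c^2$. There $\det W=U^2c^2(2-c^2-\eta^2)<0$, so its eigenvalue is negative. It never gives a solution.

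It remains to solve Eq. (S15) along $\epsilon(\delta)$. For $q<1$, $\vartheta$ does not decrease with $\delta$. Differentiating Eq. (S16) gives

$$Z_o\,d\varphi_o+\vartheta Z_i\,d\varphi_i=\left(\tfrac\pi2Z_o-Z_i\varphi_i\right)d\vartheta .$$

The last identity in Eq. (S13) then yields

$$\frac{dH}{d\delta^2}=\frac{\epsilon}{2\Gamma_o}\left(\tfrac\pi2Z_o-Z_i\varphi_i\right)\frac{d\vartheta}{d\delta^2}+\sum_je_j^2Z_j\left.\frac{\partial\ln M_j}{\partial\delta^2}\right|_{\varphi_j}>0. \tag{S17}$$

The first term is non-negative, and the second is positive by Eq. (S12). Moreover, $H\to\infty$ as $\delta\to\infty$. At $\delta=0$, both angles equal $\varphi_0$ and $M_j=2\gamma/\cos\varphi_0$. A positive root thus exists if and only if $2\gamma<\delta_0\cos\varphi_0$, and it is unique.

To leading order, $\chi_j=2Z_j/\lambda_*$. Equation (S8) gives

$$a_1=-\frac{2g\rho\delta}{c\Omega\lambda_*}(Z_o^2+qZ_i^2),\qquad a_2=-\frac{2g\rho\delta}{c\Omega\lambda_*}Z_oZ_i(1+q),$$

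which is Eq. (11). The ratio $a_2/a_1$ increases with $q$. Its values at $q=0$ and $q=1$ give Eq. (12).

Without the inner surface, only $W_{oo}$ remains and it must be positive. Equations (S15) and (S16) reduce to $M_o=\delta_0$ and $\varphi_o=\varphi_0$, which is Eq. (13).

### S3.4: Stability

At $\delta=0$, Eq. (S14) reads

$$\chi_j=2Z_j\ln\frac{2\Lambda}{2\gamma+i\epsilon}+i\pi(1-Z_j).$$

This continues analytically to $\epsilon=\Omega-z$. The projection used above gives

$$\ln\frac{2\gamma+i(\Omega-z)}{\delta_0}=i\varphi_0 .$$

For ${\rm Im}\,z\ge0$, the imaginary part of the logarithm has modulus below $\pi/2$. A growing root therefore exists exactly under the conditions (9), and it is Eq. (10).

There is no other uniform instability. For $|z|\gg\lambda\Omega_0$, the interaction times $\rho$ is small, so a root needs a divergent carrier response. At $z=2\Delta$, the divergent density of states is compensated by $w=-\xi/E$. Each band end is the upper limit of an absorbing dressed continuum, so its logarithm is negative. The interaction there, $U-g^2\xi/2E^2$, is positive, and no root results. Only $z\approx\pm\Omega$ and $z\approx0$ remain.

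For $|z|\ll\Delta$, remove the phase of $a$ by a gauge transformation. The responses of $P$ and $\sum_kn_k$ are $O(\rho)$, and that of the bath current is $O(\gamma\rho)$. Equation (1) makes the frequency shift $O(\lambda)$ times the change of $g|a|$. Apart from the neutral phase mode, the balance equation for $|a|^2+\sum_kn_k$ then requires $z=O(\lambda\gamma)$.

At such a rate the carriers follow adiabatically. Section S1 gives

$$\frac{d\ln|a|}{dt}=\gamma g^2\sum_{2E_k<\Omega}\frac{1}{2E_k^2}-\kappa .$$

The right side decreases with $\Delta=g|a|$, so this mode decays.

At $2\gamma=\delta_0\cos\varphi_0$, one simple pair of roots therefore crosses the real axis, while all other non-symmetry modes are damped. By Eq. (S17), the oscillating branch emerges on the unstable side. The Hopf bifurcation is supercritical, and the two-colour state is stable near onset.

## S4: Number of growing modes after a pulse

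We use the winding argument of Penrose [16], with $z$ now the laboratory frequency. Linearizing about the plasma gives

$$P=\chi_0X,\qquad X=\left[U+\frac{g^2}{E_{\rm cav}-z}\right]P,\qquad \chi_0(z)=\sum_k\frac{\tanh[(\varepsilon_k-\mu_B)/4T]}{\varepsilon_k-z}.$$

With $\omega_*=E_{\rm cav}+\Omega_0$, the growing modes are the zeros in the upper half-plane of

$$D(z)=\chi_0(z)-\frac1U+\frac{\Omega_0/U}{\omega_*-z}.$$

Follow $D$ just above the real axis. It equals $-1/U$ at infinity, is real outside the band, and tends to $-\infty$ at both band ends. Inside the band, ${\rm Im}\,D$ is negative below $\mu_B$ and positive above it. The argument of $D$ changes as follows.

1. From the lower band end to $\omega_*$, $D$ runs from $-\infty$ to $+\infty$ through the lower half-plane. The argument gains $\pi$.
2. Passing above the pole at $\omega_*$ adds $\pi$.
3. From there to the upper band end, $D$ crosses the real axis once, at $\mu_B$. The argument gains $2\pi$ if $D(\mu_B)>0$ and nothing if $D(\mu_B)<0$.
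4. Real zeros outside the band occur in an even number $2\ell$, and each subtracts $\pi$.

The number of growing modes is therefore $2-\ell$ if $D(\mu_B)>0$ and $1-\ell$ if $D(\mu_B)<0$. Since $\mu_B>\omega_*$, the inequality $D(\mu_B)>0$ is Eq. (14). The sum in that equation diverges logarithmically as $T\to0$. When the inequality becomes an equality, the additional zero crosses the real axis at $z=\mu_B$.
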